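# Bayesian Learning on Unknown Social Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents who repeatedly observe their neighbors' best guesses learn a binary state on every large connected undirected network, provided that their private beliefs are non-atomic and the network is common knowledge. We ask whether they still learn when the network is drawn from a common prior and each agent knows only who her neighbors are.

In general they do not. For every bounded, non-atomic distribution of private beliefs we construct priors under which, with probability bounded away from zero, all agents settle on the wrong action. With unbounded beliefs no such priors exist. We also show that learning occurs, however weak the signals, on anonymous random networks with an ergodic local limit, such as the configuration model.

## 1 Introduction

A group of $n$ agents, placed at the vertices of a connected undirected graph $G$, wish to guess a *state of the world* $S\in\{0,1\}$. Each receives one private signal. In every period each agent announces the state that she finds more likely, and hears the announcements of her neighbors. Mossel, Sly and Tamuz [13] proved that if private beliefs are non-atomic then all announcements converge to $S$, with probability that tends to one with $n$. This is called *asymptotic learning*.

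Their agents know all of $G$. This assumption has long been regarded as a weakness of the model [8, 14], and survey data contradict it [4]. The standard Bayesian alternative is to draw $G$ from a commonly known prior, and to tell each agent only who her neighbors are. The agents still reach agreement (Lemma 3.4). The question is whether they agree on the truth.

Our main result (Theorem 2) is that they need not. Whenever private beliefs are bounded, there are priors under which the entire population converges to the wrong action, with probability bounded away from zero. The agents hold the correct prior and update it without error, and all degrees are at most an arbitrarily small power of $\log n$. This yields a dichotomy (Theorem 3): unbounded beliefs guarantee learning under every prior, and bounded beliefs never do.

Learning survives if the uncertainty concerns only the details of the network, and not its local statistics. We show (Theorem 1) that it occurs under every anonymous prior with an ergodic local limit of finite mean degree. Here an agent's only information about her position is her degree.

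To prove Theorem 1 we run the process on the local limit. There, distant agents reach the same conclusion almost independently, and so the conclusion is a function of the state and the graph. Ergodicity removes the dependence on the graph.

The proof of Theorem 2 exploits exactly this dependence. We first build a bounded degree network on which simple rules of thumb lead everyone to $1-S$. We then hide it among *decoy* networks, in which the same rules extract very reliable information about $S$. The decoys can reproduce everything that an agent sees on the bad network, and they are always the more likely explanation. The rules of thumb are therefore exactly Bayesian.

### 1.1 Related literature

#### 1.1.1 Known networks

The model is due to Gale and Kariv [6]. They, and Rosenberg, Solan and Vieille [15], show that neighbors can disagree in the limit only when indifferent. Learning was proved in [13] for myopic agents, and in [14] for strategic agents on bounded degree graphs. We use two techniques from these papers: excluding indifference by non-atomicity, and comparing the conclusions of distant agents in a local limit.

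Mossel, Mueller-Frank, Sly and Tamuz [12] show that, with unbounded beliefs, agreement implies learning regardless of how the agents interact. The positive half of Theorem 3 is an instance of their principle, and we prove it only for completeness. To our knowledge, it was not known whether agents with bounded beliefs learn under every network prior.

#### 1.1.2 Unknown networks

Kanoria and Tamuz [8] consider agents in the configuration model who know only their own degree, and give an algorithm that computes their actions. Their convergence results concern regular trees and signals that are not too noisy. Theorem 1 gives learning in their setting for all non-atomic private beliefs. Li and Tan [9] study agents who know their local network and follow a rule that is not fully Bayesian.

#### 1.1.3 Agents who act once

The distinction between bounded and unbounded beliefs is due to Smith and Sørensen [16]. Acemoglu, Dahleh, Lobel and Ozdaglar [1] study sequential learning on random networks. Lobel and Sadler [10] show that correlated neighborhoods can block it, and Breza, Chandrasekhar and Tahbaz-Salehi [4] give a directed acyclic example in which uncertainty about the network prevents learning.

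In these models an agent never revises her action, and learning can fail even on a known network. Our counterexample has to withstand infinitely many rounds of two-way observation, on graphs each of which would yield learning if it were known.

Two of its ingredients have precedents. Eyster and Rabin [5] observed that rational agents may anti-imitate their neighbors. Hązła, Jadbabaie, Mossel and Rahimian [7] built gadgets from Bayesian agents in order to prove computational hardness.

## 2 Formal definitions, results and examples

### 2.1 Main definitions

**Definition 2.1.** The **state** $S$ is uniform on $\{0,1\}$. Given $S$, the **private signals** $W_u$ are i.i.d. with law $\mu_S$, where $\mu_0$ and $\mu_1$ are distinct and mutually absolutely continuous. Let
$$Z_u=\log\frac{d\mu_1}{d\mu_0}(W_u).$$
We assume throughout that the law of $Z_u$ is non-atomic. Private beliefs are **bounded** if $|Z_u|\le B$ almost surely, for some constant $B$. They are **unbounded** if the support of $Z_u$ is unbounded both above and below.

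**Definition 2.2.** A **network prior** is a distribution $\pi$ on connected, simple, undirected graphs with vertex set $[n]$. The network $G\sim\pi$ is independent of the state and the signals, and $N(u)$ is the set of neighbors of $u$. For $t\ge1$ let
$$\mathcal F_u(t)=\sigma\big(W_u,\;N(u),\;\{A_v(t'):v\in N(u),\,t'<t\}\big),\qquad X_u(t)=\mathbb P[S=1\mid\mathcal F_u(t)].$$
The **action** $A_u(t)$ is $1$ if $X_u(t)>1/2$, and $0$ otherwise.

Ties have probability zero (Claim 3.1), so the tie-breaking rule plays no role. When $\pi$ is a point mass this is the model of [13].

**Definition 2.3.** The agents **learn** if $A_u(t)\to S$ for every $u$. **Asymptotic learning** occurs for a sequence of priors $\pi_n$ on $[n]$ if the agents learn with probability tending to one.

**Definition 2.4.** A prior is **anonymous** if it is invariant under permutations of $[n]$. The priors $\pi_n$ **converge locally** to a random, locally finite rooted graph $(G,o)$ if, for every $r$, the ball of radius $r$ around a uniformly chosen agent converges in law to the ball of radius $r$ around $o$. The limit is **ergodic** if every event that does not depend on the choice of root has probability zero or one.

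### 2.2 Main results

Our first theorem says that it is enough to know the local statistics of the network.

**Theorem 1.** *Let $\pi_n$ be anonymous priors that converge locally to an ergodic $(G,o)$ with $\mathbb E[\deg o]<\infty$. Then asymptotic learning occurs.*

For example, take the configuration model with a fixed, finitely supported degree distribution of minimum degree at least three, conditioned to be simple and connected. Its local limit is a unimodular Galton–Watson tree, which is ergodic [2, 11].

The next theorem is our main result.

**Theorem 2.** *Let private beliefs be bounded, and let $\gamma>0$. There is an $\varepsilon>0$ such that for every large $n$ there is a network prior on $[n]$ with the following properties.*

1. *Every graph in its support has maximum degree at most $(\log n)^\gamma$.*
2. *With probability at least $\varepsilon/2$, every agent takes the action $1-S$ in every period $t\ge T$, where $T=O(\log\log n)$.*

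Informally, the agents quickly reach a wrong consensus and never leave it, and adding more agents does not help. Together with the case of unbounded beliefs, this gives the following dichotomy.

**Theorem 3.** *Let private beliefs be either bounded or unbounded. Then asymptotic learning occurs for every sequence of network priors if and only if they are unbounded.*

### 2.3 Note on the priors of Theorem 2

The failure occurs on a single graph $H$, whose degrees are bounded independently of $n$. Growing degrees are needed only in the decoys. The prior is not anonymous: some agents deduce the network from the identities of their neighbors.

We do not know whether learning can fail under an anonymous prior with a non-ergodic limit, or under a prior with uniformly bounded degrees. We also do not decide Theorem 3 for beliefs that are bounded on one side only.

## 3 Proofs

Subsections 3.1–3.3 contain general lemmas. We prove Theorem 1 in subsection 3.4, Theorem 2 in subsection 3.5 and Theorem 3 in subsection 3.6.

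### 3.1 Additional general notation

We write $\mathbb P_s$ for probability conditioned on $S=s$. Let $\mathcal F_u=\sigma(\bigcup_t\mathcal F_u(t))$ and $X_u=\lim_tX_u(t)=\mathbb P[S=1\mid\mathcal F_u]$.

Given $G$, agent $u$'s information at time $t$ is determined by the signals within distance $t-1$ of $u$. The probability $\mathbb P[A_u(t)=S]$ is nondecreasing in $t$, and at $t=1$ it exceeds $1/2$.

A **history** $h$ of length $t$ for $u$ lists $N(u)$, together with the actions of $u$ and of her neighbors at times $1,\dots,t$. Consider the modified process in which $u$ is forced to take her actions in $h$, while the others keep their decision rules (cf. [8]). Let $Q_s(h)$ be the $\mathbb P_s$-probability that in this process her neighbors and their actions are as in $h$.

**Claim 3.1.** *Almost surely, if $u$ has the history $h$ of length $t$, then*
$$\log\frac{X_u(t+1)}{1-X_u(t+1)}=Z_u+\log\frac{Q_1(h)}{Q_0(h)}.\tag{1}$$
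*In particular ties have probability zero. If $|Z_u|\le B$, then (1) is within $2B$ of $\log(\mathbb P_1[h]/\mathbb P_0[h])$.*

*Proof.* Let $J$ be the set of signals for which $u$, on seeing the neighbors' actions in $h$, takes her actions in $h$. The modified process does not depend on $W_u$, so
$$\mathbb P_s[W_u\in E,\,h]=\mu_s(E\cap J)\,Q_s(h)$$
for every set of signals $E$. This gives (1). Ties are null because $Z_u$ is non-atomic and there are countably many histories. For the last assertion, note that $|\log(\mu_1(J)/\mu_0(J))|\le B$. ∎

**Claim 3.2.** *For every $u$ and $t$,*
$$\mathbb P[A_u(t')\ne S\text{ for some }t'\ge t]\le2\,\mathbb P[A_u(t)\ne S].$$
*The same holds conditioned on any event in $\mathcal F_u(t)$.*

*Proof.* Let $\sigma$ be the first time after $t$ at which $u$ changes her action. Optimality at time $t'$ gives
$$\mathbb P[\sigma=t',A_u(t)=S]\le\mathbb P[\sigma=t',A_u(t)\ne S].$$
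Sum over $t'$ and add $\mathbb P[A_u(t)\neq S]$. The conditional version has the same proof. ∎

### 3.2 The process on a local limit

Let $(G,o)$ be the limit in Theorem 1. It is almost surely infinite, and it satisfies the *mass transport principle* [2, 3]:
$$\mathbb E\sum_vF(G,o,v)=\mathbb E\sum_vF(G,v,o)$$
for every isomorphism invariant $F\ge0$, which may also depend on the state and the signals. Consequently, a property that holds almost surely at the root holds almost surely at all vertices [2].

We define the process on $(G,o)$ recursively. The information of a vertex at time $t$ is her signal, together with the multiset of her neighbors' past action sequences. Let $\varphi_t$ be the Bayesian decision rule of the root given this information, extended arbitrarily to null histories. At time $t$ every vertex applies $\varphi_t$. Claim 3.1 holds for the root with the same proof.

**Lemma 3.3.** *For each $t$, the probability under $\pi_n$ that a given agent acts correctly at time $t$ tends to $\mathbb P[A_o(t)=S]$.*

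*Proof.* By anonymity and induction on $t$, all agents under $\pi_n$ use one rule $\varphi^n_t$, with the same arguments as $\varphi_t$. On the same finite graph and signals, run a second process that uses $\varphi_1,\varphi_2,\dots$. Call an agent *$t$-deviant* if her actions in the two processes differ at some time up to $t$. We show by induction that a uniformly chosen agent $u$ is $t$-deviant with probability $o(1)$.

The fraction of agents who have a $(t-1)$-deviant neighbor of degree at most $k$ is at most $k$ times the fraction of $(t-1)$-deviant agents. By local convergence, $u$ is unlikely to have a neighbor of degree above $k$ when $k$ is large. So with probability $1-o(1)$ her information at time $t$ is the same in both processes.

In the second process this information is a function of a ball of radius $t$ and its signals. Its joint law with $S$ therefore converges in total variation to that of the root's information and $S$. Hence $\varphi_t^n$, applied at the root, has an error probability within $o(1)$ of the optimum. The excess error equals
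$$\mathbb E\big[|2X_o(t)-1|\,\mathbf 1(\varphi^n_t\ne\varphi_t)\big],$$
and $X_o(t)\neq1/2$ almost surely. The two rules thus agree with probability $1-o(1)$ at the root, and so also at $u$. ∎

### 3.3 Agreement

The next lemma adapts the agreement arguments of [6, 15, 13] to an unknown network.

**Lemma 3.4.** *Consider the process under any network prior, or the process on $(G,o)$. Almost surely, either all agents converge to the same action, or no agent converges.*

*Proof.* In the finite case let $o$ be a uniformly chosen agent, so that mass transport holds in both cases.

We first show that if the actions of $o$ converge, then almost surely $X_o\ne1/2$. Fix an eventually constant sequence $a$, and force $o$ to play $a$. Her history in this modified process is a function of $G$ and of the other agents' signals. By (1), the event that she plays $a$ and $X_o=1/2$ requires $Z_o$ to equal a function of these variables. Given them and $S$, the law of $Z_o$ is non-atomic, so the event is null. There are only countably many such sequences $a$.

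Next, let $D_t$ be the number of neighbors $v$ of $o$ with $A_v(t)\ne A_o(t+1)$. Conditioning on $\mathcal F_o(t+1)$, and then applying mass transport, gives
$$\begin{aligned}\mathbb E\big[|2X_o(t+1)-1|\,D_t\big]&=\mathbb E\sum_{v\in N(o)}\big(\mathbf 1(A_o(t+1)=S)-\mathbf 1(A_v(t)=S)\big)\\&=\mathbb E\big[\deg o\cdot\big(\mathbf 1(A_o(t+1)=S)-\mathbf 1(A_o(t)=S)\big)\big].\end{aligned}$$
The sum over $t$ telescopes and is at most $\mathbb E[\deg o]$. So if $X_o\ne1/2$, then almost surely $D_t=0$ for all large $t$.

Thus whenever an agent converges, all her neighbors converge to the same action. The lemma follows since $G$ is connected. ∎

We denote the common limit by $A$, and set $A=*$ when nobody converges. Note that $A$ is measurable in every $\mathcal F_u$, and that $A=*$ implies $X_u=1/2$.

### 3.4 Asymptotic learning

**Lemma 3.5.** *In the process on $(G,o)$, the limit $A$ is almost surely a function of $S$.*

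*Proof.* Fix $s\in\{0,1\}$ and $a\in\{0,1,*\}$. Let $E=\{A=a\}$ and $g=\mathbb P_s[E\mid G]$.

Fix $\delta>0$. Let $E_v^r$ be the event that, given $G$ and the signals within distance $r$ of $v$, the $\mathbb P_s$-probability of $E$ exceeds $1/2$. Call $v$ *$r$-good* if $\mathbb P_s[E\triangle E^r_v\mid G]\le\delta$. By martingale convergence, the root is $r$-good for some $r$.

For each $r$, the set of $r$-good vertices is almost surely empty or infinite. Indeed, when it is finite and nonempty, let every vertex divide a unit mass equally among its members. They then receive infinite mass, so by mass transport this case has probability zero.

Hence for some $r$ there are $r$-good vertices $v,w$ at distance more than $2r$. Given $G$ and $S$, the events $E_v^r$ and $E_w^r$ are independent, and so $|g-g^2|\le4\delta$. As $\delta$ is arbitrary, $g\in\{0,1\}$. Finally, $g$ does not depend on the root, so by ergodicity it is constant. ∎

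*Proof of Theorem 1.* Suppose that on $(G,o)$ the limit $A$ takes the same value in both states. Then the root's probability of acting correctly tends to $1/2$. This is impossible, since that probability is nondecreasing and starts above $1/2$.

So by Lemma 3.5, $A$ determines $S$. Since $A$ is measurable in $\mathcal F_o$, we have $X_o=S$ almost surely.

Given $\delta>0$, choose $t$ with $\mathbb P[A_o(t)\ne S]<\delta$. By Lemma 3.3 the same bound holds for an agent under $\pi_n$, once $n$ is large. By Claim 3.2 she converges to $S$ with probability at least $1-2\delta$, and by Lemma 3.4 so does everyone else. ∎

### 3.5 Non-learning

In this subsection we prove Theorem 2. We assume that $|Z_u|\le B$.

#### 3.5.1 The first two periods

Under any prior, $A_u(1)=\mathbf 1(Z_u>0)$. Let
$$\alpha=\min_{s,y}\mathbb P_s[A_u(1)=y]>0,\qquad\lambda(y)=\log\frac{\mathbb P_1[A_u(1)=y]}{\mathbb P_0[A_u(1)=y]},$$
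so that $-B\le\lambda(0)<0<\lambda(1)\le B$. For a set of agents $P$, write $\lambda(P)=\sum_{v\in P}\lambda(A_v(1))$. Then, again under any prior,
$$A_u(2)=\mathbf 1\big(Z_u+\lambda(N(u))>0\big).\tag{2}$$

Given an integer $D$, define
$$E_y(P)=\{(2y-1)\lambda(P)>(D+1)B\}.$$
This event depends only on the signals in $P$. By (2), it forces the second action of an agent to be $y$ if she is adjacent to all of $P$ and to at most $D$ others.

There is a $c>0$, depending only on $\mu_0$ and $\mu_1$, such that whenever $|P|$ is large enough in terms of $D$,
$$\mathbb P_y[E_y(P)]\ge1-e^{-c|P|},\qquad\mathbb P_{1-y}[E_y(P)]\ge\alpha^{|P|}.\tag{3}$$
The first bound is Hoeffding's inequality, since $(2y-1)\lambda(A_v(1))$ has positive mean under $\mathbb P_y$. For the second, it suffices that all first actions in $P$ equal $y$.

We fix positive integers $\Lambda,\theta,\rho$, in this order, such that
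$$c\Lambda\ge2\log(1/\alpha)+1,\qquad\theta\ge\max\{4\Lambda,\,10\Lambda B/c\},\qquad\rho>\theta^4,\qquad\rho^\gamma>\theta^4.$$
Let $T$ be the least integer with $\rho^T\ge2\log n$. From now on $n$ is large, and constants do not depend on it.

#### 3.5.2 A network that reverses the state

**Definition 3.6.** A **rule** for an agent of degree $k$ is an ordering of her neighbors, together with functions $f_t:\{0,1\}^k\to\{0,1\}$, $t\ge2$, such that
$$f_2(x)=x_1,\qquad f_t(1,\dots,1)=1,\qquad f_t(\neg x)=\neg f_t(x).$$
In the **heuristic process**, each agent acts as in subsection 3.5.1 at times 1 and 2. At time $t+1\ge3$ she takes the action $f_t(x(t))$, where $x(t)$ is the vector of her neighbors' actions at time $t$.

**Lemma 3.7.** *There are a constant $D\ge7$, a connected graph $H$ on $[n]$ with degrees at most $D$, and rules for its agents that use boundedly many sequences $(f_t)$, such that in the heuristic process*
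$$\mathbb P_s[A_u(t)\ne1-s]\le\exp(-\rho^t)\qquad\text{for all }u,\ s\text{ and }7\le t\le T.$$

*Proof.* Let $m=4\rho-1$. The *core* of $H$ is $\mathbb Z_3\times[m]^\ell$. The core agent $(z;i_1,\dots,i_\ell)$ is joined to her $m$ *inputs* $(z+1;i_2,\dots,i_\ell,i)$, $i\in[m]$. This is a connected simple graph.

To each core agent attach $d$ *messengers*, with $d$ odd. To each messenger attach one *scout*, and to each scout attach $g$ leaves. The constants $g$ and $d$ are chosen below. Take $\ell$ as large as possible without exceeding $n$ agents, and attach the remaining agents as leaves to the core, as evenly as possible. The degrees are then bounded, and $\ell$ has order $\log n$, so that $\ell\ge T$.

The rules are as follows.

- A leaf always copies her neighbor, and a scout always copies her messenger.
- A messenger copies her scout at time 3, and her core agent afterwards.
- A core agent copies her first messenger at time 3. At time 4 she takes the *minority* action of her messengers, or their common action if they are unanimous. From time 5 on she takes the majority action of her inputs.

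These rules satisfy Definition 3.6.

Condition on $S=s$. By (2), the second actions of the scouts depend on disjoint sets of signals, and so they are i.i.d. For large $g$, each equals $s$ with probability strictly between $1/2$ and $1$.

So for large $d$, except with probability $\exp(-\rho^7)$, the messengers of a given core agent have a non-unanimous majority for $s$ at time 3. In that case her action at time 4 is $1-s$. These actions are i.i.d. across the core.

Let $\eta_j$ be the probability that a core agent does not play $1-s$ at time $4+j$. For $j<\ell$, the actions of her inputs at that time are determined by disjoint sets of actions at time 4. Hence, as long as $\eta_j\le1/16$,
$$\eta_{j+1}\le2^m\eta_j^{2\rho}\le(16\eta_j)^\rho\,\eta_j^\rho\le\eta_j^\rho.$$
Therefore $\eta_j\le\exp(-\rho^{7+j})$ for $j\le\ell$. Finally, every action at a time $t\ge7$ equals the action of a fixed core agent at a fixed time between $t-3$ and $t$. ∎

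#### 3.5.3 Decoy networks

Let $q$ be a large multiple of $D$, and set
$$q_t=q\,\theta^{4t},\qquad p_t=\Lambda q_t,\qquad K=\theta^6.$$
Below we impose finitely many lower bounds on $q$, none of which involves $n$. The first is that (3) holds whenever $|P|\ge q/D$, and that $q/D\ge4$.

Partition $[n]$ into a bounded number $\chi$ of *classes*. We require that the agents in a class have the same degree and the same functions $f_t$, and that they are at pairwise distance at least 3 in $H$. This is possible since $H$ has bounded degree.

Fix a class $U$ whose agents have degree $k$. A **wiring** is a sequence $I=(I_3,\dots,I_T)$ of subsets of $[k]$ such that $f_t(\mathbf 1_{I_t})=1$ for all $t$, and $I_T=[k]$.

Build a forest whose leaves, at height 0, are the members of $U$. The nodes of height $a+1$ are obtained by splitting those of height $a$ into as few groups as possible of size at most $K$. We stop at height $T-3$, and write $u^a$ for the ancestor of $u$ at height $a$.

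To give an agent a **pool** is to add a clique of new agents and join all of them to her. We call her the *owner* of the pool.

**Definition 3.8.** The **decoy** $\Gamma(U,I)$ is the following graph on $[n]$.

1. Each node $\xi$ has $k$ *wires* $(\xi,1),\dots,(\xi,k)$. The wire $(\xi,i)$ is joined to the $i$th wire of the parent of $\xi$. It is also joined to its own clique of four *tags*.
2. For $u\in U$, the wire $(u,i)$ is the $i$th neighbor of $u$ in $H$, and is joined to $u$. We call $u$ a *center*.
3. For $u\in U$, the wire $(u,1)$ has a pool of size $p_2$, and every other wire $(u,i)$ has a pool of size $q_2/D$. These pools have *index* 2.
4. For $3\le t\le T$, each node $\xi$ of height $t-3$ has a *major hub*, which is joined to the wires $(\xi,i)$, $i\in I_t$, and has a pool of size $p_t$. If $I_t\ne[k]$, then $\xi$ also has a *minor hub*, which is joined to its other wires and has a pool of size $q_t$. These pools have *index* $t$.
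5. The remaining agents are placed on a line, and are joined when at most three steps apart. The first wire of each root is joined to a different agent on the line.

There are at most $|U|K^{-a}+1$ nodes of height $a$, and $\theta^4<K$. Hence items 1–4 use at most $C|U|+O(p_T)$ agents, for a constant $C$. Since $\rho^\gamma>\theta^4$, we have $p_T=o((\log n)^\gamma)$.

We subdivide the classes, keeping $\chi$ bounded, so that $|U|\le n/(4C)$. Then at least $n/2$ agents are left for the line. Every decoy is connected and has degrees at most $(\log n)^\gamma$. Note also that the owner of a pool has at most $D$ neighbors outside it.

We have so far named only the centers and their neighbors. Call all other positions *free*.

**Claim 3.9.** *Agents can be assigned to the free positions of all the decoys so that the following holds. If $v$ is not a center of the decoy $\Gamma$, then her neighbor set in $\Gamma$ differs from her neighbor sets in $H$ and in all other decoys.*

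*Proof.* Choose the assignments independently and uniformly. There are at most $\chi2^{DT}=(\log n)^{O(1)}$ decoys.

Fix a decoy $\Gamma$, a position in it other than a center, and another decoy $\Gamma'$ or $\Gamma'=H$. The position has at least three free neighbors. Condition on $\Gamma'$ and on the agent $v$ who occupies the position. The three neighbors all belong to $N_{\Gamma'}(v)$ with probability at most $(3(\log n)^\gamma/n)^3$. A union bound over $\Gamma$, $\Gamma'$ and the $n$ positions completes the proof. ∎

We can now define the prior. With probability $\varepsilon\le1/2$, to be chosen below, $G=H$. Otherwise $G=\Gamma(U,I)$, for a uniformly chosen class $U$ and a uniformly chosen wiring $I$.

By Claim 3.9, in a decoy every agent other than the centers knows $G$. An agent $u$ whose neighbor set is $N_H(u)$ knows only that $G$ is either $H$ or a decoy of her own class.

#### 3.5.4 What the wires transmit

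We make no attempt to describe the whole process on a decoy. We need only that each hub's second action travels down the wires unchanged.

**Lemma 3.10.** *Let $G=\Gamma(U,I)$, $u\in U$, $i\in[k]$ and $3\le t\le T$. Let $w$ be the hub joined to $(u^{t-3},i)$. Then almost surely $A_{(u,i)}(t)=A_w(2)$.*

*Proof.* Let $P$ be the pool of $w$, and let $O$ be the set of agents outside $P$ that are within distance $t-1$ of $(u,i)$. We first show that
$$|O|\le5\Lambda q_t/\theta.\tag{4}$$

The set $O$ contains at most seven agents of the line, and no agents of other trees. Within a tree, an edge either joins two agents belonging to the same node, or joins wires with the same number at adjacent nodes. The number of nodes of height $a$ within forest distance $r$ of $u$ is at most $K^{(r-a)/2}=\theta^{3(r-a)}$, and is zero if $a>r$.

Reaching a pool of index $j$ takes at least two steps inside a node if $j\ge3$, and at least one if $j=2$. Consequently:

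- Pools of index $j>t$ do not meet $O$.
- Pools of index $t$ do not meet $O$. Only those of $u^{t-3}$ are close enough, and reaching the one other than $P$ requires a change of wire.
- The pools of index $j<t$ that meet $O$ belong to at most $\theta^{3(t-j)}$ nodes.

So the number of pool members in $O$ is at most
$$\sum_{j<t}\theta^{3(t-j)}\cdot2p_j\le4\Lambda q_t/\theta.$$
Each node has at most $5D+3$ other agents, and at most $\theta^{3t}$ nodes are within forest distance $t-1$ of $u$. For large $q$ we have $(5D+3)\theta^{3t}+7\le q_t/\theta$, and (4) follows.

Let $Y=A_w(2)$. We show that the wire $v=(u^a,i)$ plays $Y$ at time $t-a$, by downward induction on $a\le t-3$. At that time she knows $G$. She also knows $Y$, having observed either $w$ or the wire above her.

The signals that can affect her information lie in $O\cup P$. The pool $P$ is attached to the rest of the graph only through $w$, which is at distance $t-a-2$ from $v$. So only the first two actions of $w$ can have reached her. Her information is therefore a function of $Y$ and of the signals $W(O)$ in $O$.

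Given $S$, the events $E_y(P)$ are independent of $W(O)$, and $E_y(P)$ forces $Y=y$. Hence by (3),
$$\mathbb P_y[Y=y\mid G,W(O)]\ge\tfrac12,\qquad\mathbb P_{1-y}[Y=y\mid G,W(O)]\le e^{-cq_t}.$$
Given $G$, $Y$ and $W(O)$, the odds in favor of $S=Y$ are thus at least
$$\tfrac12e^{cq_t-B|O|}\ge\tfrac12e^{cq_t/2}>1,$$
where we used (4) and $\theta\ge10\Lambda B/c$. Her own posterior is an average of these posteriors, and so she plays $Y$. ∎

For a center $u$, call the pool of $(u,1)$ the *leading* pool of index 2. For $t\geq3$, call the pool of the major hub of $u^{t-3}$ the leading pool of index $t$.

By Lemma 3.10, for $t\ge 3$ the vector $x(t)$ of her neighbors' actions is either constant, or is $\mathbf 1_{I_t}$ or its complement. By Definition 3.6, for every $2\le t\le T$ the value $f_t(x(t))$ is then the second action of the owner of the leading pool of index $t$. So in every decoy of her class,
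$$\mathbb P_s[f_t(x(t))\ne s\mid G]\le e^{-cp_t}\qquad(2\le t\le T).\tag{5}$$

#### 3.5.5 Following the rules is optimal

Call a history of length $t\ge2$ **regular** if it has positive probability in the heuristic process on $H$ and, in case $t\ge T$, the vectors $x(T),\dots,x(t)$ all equal the same constant vector. Prefixes of regular histories, of length at least 2, are regular.

**Lemma 3.11.** *For suitable constants $q$ and $\varepsilon$, an agent with a regular history of length $t$ almost surely takes the action $f_t(x(t))$ at time $t+1$.*

*Proof.* We use induction on $t$, for all agents at once. Fix an agent $u$ of class $U$ and a regular history $h$ of length $t$. Put
$$y=f_t(x(t)),\qquad t^*=\min\{t,T\}.$$
Let $\tau$ be the last time in $[2,t^*]$ at which the neighbors' actions in $h$ are not all $y$, with $\tau=1$ if there is no such time. Note that $\tau<T$. Write $\mathbb P'_s$ for $\mathbb P_s$ conditioned on $G$ being a decoy of class $U$.

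*Upper bounds in state $1-y$.* By (5),
$$\mathbb P'_{1-y}[h]\le e^{-cp_{t^*}}.\tag{6}$$
By the inductive hypothesis, on $H$ the Bayesian and heuristic processes coincide up to time $t^*$. If $\tau\ge7$, then in state $1-y$ the history $h$ has a neighbor of $u$ playing $S$ at time $\tau$. So Lemma 3.7 gives
$$\mathbb P_{1-y}[h\mid G=H]\le\beta_\tau,\tag{7}$$
where $\beta_\tau=D\exp(-\rho^\tau)$ for $\tau\ge7$, and $\beta_\tau=1$ otherwise.

*Lower bound in state $y$.* Consider the following three events, where $x(j)$ now denotes the vector prescribed by $h$.

(a) For $3\le j\le\tau$ we have $I_j=\{i:x_i(j)=f_j(x(j))\}$. By Definition 3.6 these sets are allowed in a wiring, so (a) has probability at least $2^{-D\tau}$.

(b) The first two actions of $u$, and the first actions of her neighbors, are as in $h$. By (2), this has probability at least some $\kappa=\kappa(D,\mu_0,\mu_1)>0$, since only finitely many such events arise.

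(c) Each pool $P$ of index $j\le t^*$ that belongs to $u$ or to an ancestor of $u$ satisfies $E_{y(P)}(P)$. Here $y(P)=x_i(2)$ if $P$ is the pool of $(u,i)$. If $P$ is the pool of a hub, then $y(P)$ is the common value of $x_i(j)$ over the wires $i$ joined to that hub. This is well defined for $j\le\tau$ by (a), and equals $y$ for $j>\tau$.

Given the wiring, (b) and the events in (c) depend on disjoint sets of signals. By (3), for large $q$, the pools with $y(P)=y$ all satisfy (c) with probability at least $1/2$.

The other pools have index at most $\tau$, and do not include the leading pool of index $t^*$. Their total size is therefore at most $4p_\tau$, and also at most $q_{t^*}+4p_{t^*-1}\le2q_{t^*}$. By (3), the three events together have $\mathbb P'_y$-probability at least
$$L=\frac\kappa2\,2^{-D\tau}\alpha^{\min\{4p_\tau,\,2q_{t^*}\}}.$$
When they hold, the neighbors of $u$ act as in $h$ up to time $t^*$, by Lemma 3.10. So does $u$, by the inductive hypothesis.

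If $t>T$, then in state $y$ her history goes on to be $h$, unless some neighbor errs at a time after $T$. Each neighbor knows $G$. Since $I_T=[k]$, each errs at time $T$ with probability at most $e^{-cp_T}$, by (5). So by Claim 3.2 she ever errs later with $\mathbb P'_y$-probability at most $4e^{-cp_T}$. In all cases, then,
$$\mathbb P'_y[h]\ge L-4De^{-cp_{t^*}}.\tag{8}$$

*Comparison.* By the choice of $\Lambda$,
$$\frac{e^{-cp_{t^*}}}{L}\le\frac2\kappa\,2^{Dt^*}e^{-q_{t^*}}.$$
We take $q$ so large that the right side is at most $e^{-2B}/(8D)$ for every value of $t^*$. Then (8) and (6) give
$$\mathbb P'_y[h]\ge L/2,\qquad\mathbb P'_{1-y}[h]\le e^{-2B}L/8.$$
On the other hand, since $\rho>\theta^4$,
$$\frac{\beta_\tau}{L}\le\frac2\kappa\,2^{D\tau}\alpha^{-4\Lambda q\theta^{4\tau}}\beta_\tau$$
is bounded uniformly in $\tau$ and $n$.

Let $\omega=(1-\varepsilon)/\chi\ge1/(2\chi)$ be the prior probability of the decoys of class $U$. We choose $\varepsilon$ so small that always $\varepsilon\beta_\tau\le\omega e^{-2B}L/8$. The history $h$ can occur only on $H$ and on these decoys. So, using (7),
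$$\mathbb P_y[h]\ge\omega L/2,\qquad\mathbb P_{1-y}[h]\le\omega e^{-2B}L/4.$$
The ratio of these probabilities is at least $2e^{2B}$. By Claim 3.1, agent $u$ strictly prefers the action $y$, whatever her signal. ∎

*Proof of Theorem 2.* The degree bound was checked in subsection 3.5.3.

Condition on $G=H$, which has probability $\varepsilon$. By Lemma 3.11, the agents follow the heuristic process up to time $T$. By Lemma 3.7, they all play $1-S$ at time $T$, except with probability $n\exp(-\rho^T)\le1/n$.

On this event every history of length $T$ is regular, and so they all play $1-S$ at time $T+1$. The histories then remain regular, and by induction the agents play $1-S$ forever. ∎

### 3.6 Unbounded beliefs

*Proof of Theorem 3.* If private beliefs are bounded, then asymptotic learning fails for the priors of Theorem 2.

Suppose that they are unbounded, and take any prior. Fix $M>0$, and let $E$ be the set of signals with log-likelihood ratio at most $-M$, so that $\mu_0(E)>0$. The event $\{A\ne0,\,W_u\in E\}$ belongs to $\mathcal F_u$, and $X_u\ge1/2$ on it. Hence
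$$\mathbb P_0[A\ne0,\,W_u\in E]\le\mathbb P_1[A\ne0,\,W_u\in E]\le\mu_1(E)\le e^{-M}\mu_0(E).$$
Let $N_E$ be the number of agents whose signal lies in $E$. Summing over $u$ gives
$$\mathbb P_0[A\ne0]\le2e^{-M}+\mathbb P_0\big[N_E<n\mu_0(E)/2\big].$$
The last term does not depend on the prior, and tends to zero with $n$. Since $M$ is arbitrary, $\mathbb P_0[A\ne0]\to0$. The state $S=1$ is treated symmetrically. ∎
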